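\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cA}{{\mathcal A}}
\newcommand{\tk}{\tilde{k}}
\newcommand{\tell}{\tilde{\ell}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\car}{\stackrel{\cong}{\longrightarrow}}

\begin{document}

\title{Tame forms of an affinoid disc and invariant coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of T. Schmidt's theorem that the forms of a
closed affinoid disc which split over a tamely ramified extension
$\ell/k$ are discs, classified by $|\ell^\times|/|k^\times|$. The
trace of a suitable scalar multiple of a coordinate is again a
coordinate, and the scalar is supplied by the linear independence of
characters. Neither graded reduction nor Galois cohomology is needed.
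\end{abstract}

\maketitle

\section{Introduction}

Fix a complete nonarchimedean field $k$ whose absolute value is
nontrivial, and write $X(r)$ for the closed affinoid disc over $k$ of
radius $r$, an arbitrary positive real number. Given a finite extension
$k\subseteq\ell$, we denote by $H^1(\ell/k,\cA)$ the pointed set of
forms of $X(r)$ split by $\ell$. Its elements are the isomorphism
classes of $k$-affinoid spaces $Y$ with
$Y\otimes\ell\simeq X(r)\otimes\ell$. T. Schmidt
\cite[Thm. 2.22]{Schmidt} proved that for a tamely ramified Galois
extension there is a bijection
$$|\ell^\times|/|k^\times|\car H^1(\ell/k,\cA),\qquad
|a|\mapsto X(r|a|).$$
The purpose of this note is to give an elementary proof of this result,
with no restriction on $k$ or on $r$.

\vskip8pt

The argument is as follows. The algebra of a form is the ring of
invariants of a semilinear action of $G=\Gal(\ell/k)$ on
$\ell\{r^{-1}T\}$. Each $g\in G$ sends $T$ to a series with dominant
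linear term $a_gT$, where $|a_g|=1$. For $\lambda\in\ell^\times$ the
trace
$$f=\sum_{g\in G}g(\lambda T)$$
is invariant, and it is a coordinate on the disc provided that no
cancellation occurs in its linear coefficient $\sum_g a_g\,g(\lambda)$.
By tameness the reductions of the characters
$\lambda\mapsto g(\lambda)/\lambda$ are pairwise distinct. They are
therefore linearly independent, and some $\lambda$ avoids cancellation.
Expanding in powers of $f$ identifies the form with $X(r|\lambda|)$.

\vskip8pt

Schmidt's proof, like the earlier one of A. Ducros for open polydiscs
\cite{Ducros}, goes through M. Temkin's graded reduction \cite{Temkin}.
One shows that the reduction of a form is a graded form of the affine
line, classifies the latter by Galois cohomology, and lifts the result.
M. Chapuis \cite{Chapuis} extended the theorem to closed polydiscs with
residually affine Galois action. His proof uses graded reduction and
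graded versions of the additive and the multiplicative Hilbert theorem
90, the latter deduced from the independence of automorphisms of a
graded field. For discretely valued $k$, and under further hypotheses
on $\ell/k$, L. Fantini and D. Turchetti \cite{FT} have an approach by
Weil restriction of formal models. Recently Ducros and F. Loeser
\cite{DL} carried the method of \cite{Ducros} over to henselian fields.
The proof below works on the disc itself, so there is no reduction of
the form to compute and nothing to lift.

\vskip8pt

The ingredients are not new. The sum $f$ is the Poincar\'e series from
the classical proof of Hilbert theorem 90 \cite[X.\S1]{Serre}. The
existence of $\lambda$ (Lem. \ref{lem-lambda}) is the {\it valuation
independence} of tame Galois groups, due to F.-V. Kuhlmann and I. Vlahu
\cite[Thm. 13.2]{KV}. They combine it with a trace to descend henselian
rationality of valued function fields through tame extensions, and this
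is the closest precedent for our argument. Our contribution is the
observation that the same device, applied to a coordinate, yields the
classification of forms in one step. We prove these ingredients in
full, along with the standard facts on coordinates that we use. An
appendix contains a classical lemma on tame extensions and an example
concerning their definition. The results of \cite{Schmidt} on wildly
ramified forms are not considered here.

\section{Tamely ramified forms}

\subsection{Coordinates on a closed disc}

In this subsection $K$ stands for $k$ or a finite extension of $k$. The
algebra $K\{r^{-1}T\}$ consists of the series $f=\sum_n a_nT^n$ over
$K$ with $|a_n|r^n\to0$ and carries the norm $|f|=\max_n|a_n|r^n$. For
$f\neq0$ let $d(f)$ be the largest index at which the maximum is
attained. Inspecting the coefficients of $ff'$ in degrees
$\geq d(f)+d(f')$ gives the Gauss lemma
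$$|ff'|=|f|\,|f'|,\qquad d(ff')=d(f)+d(f').$$
In particular a unit $u$ has $d(u)=0$, that is, $|u-u(0)|<|u(0)|$.

We call $f$ a {\it coordinate} if $d(f)=1$. Explicitly,
$$f=a_0+a_1T+h\qquad\text{with}\qquad h\in(T^2),\quad
|a_0|\leq|a_1|r,\quad |h|<|a_1|r,$$
and then $|f|=|a_1|r$. A ring homomorphism between $K$-algebras is
called {\it semilinear} if it induces an isometric automorphism of $K$.

The next two lemmas are standard, cf. \cite[5.1.3]{BGR} for $r=1$. The
first one only serves to make continuity automatic.

\begin{lemma}\label{lem-bounded}
Let $C$ be a commutative $K$-Banach algebra. A semilinear homomorphism
$\phi:C\to K\{r^{-1}T\}$ satisfies $|\phi(F)|\leq\|F\|$ for all
$F\in C$.
\end{lemma}

\begin{proof}
Suppose $\|F\|<|\phi(F)|$. Replacing $F$ by $F^n/b$ with $n$ large and
a suitable $b\in K^\times$, we may assume $\|F\|<1<|\phi(F)|$. Then
$F-c$ is a unit for every $c\in K$ with $|c|\geq1$, so $f=\phi(F)$ has
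the same property. Since $f-f(0)$ is not a unit, $|f(0)|<1$. Since
$f-1$ is a unit, $|f-f(0)|<|f(0)-1|=1$. Hence $|f|<1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem-coord}
{\rm (i)} If $f\in K\{r^{-1}T\}$ is a coordinate of norm $s$, the
substitution $S\mapsto f$ is an isometric isomorphism
$K\{s^{-1}S\}\car K\{r^{-1}T\}$.

{\rm (ii)} Every semilinear isomorphism
$\phi:K\{s^{-1}S\}\car K\{r^{-1}T\}$ is isometric, and $\phi(S)$ is a
coordinate of norm $s$.
\end{lemma}

\begin{proof}
(i) Write $f=a_0+a_1T+h$ as above. Let $\psi$ and $\tau$ be the
substitutions $S\mapsto f$ and $S\mapsto a_0+a_1T$. Neither $\tau$ nor
its inverse $T\mapsto(S-a_0)/a_1$ increases norms, so $\tau$ is an
isometric isomorphism. The estimate
$|f^n-(a_0+a_1T)^n|\leq|h|s^{n-1}$ shows that $\tau^{-1}\psi-{\rm id}$
has operator norm at most $|h|/s<1$. Thus $\tau^{-1}\psi$ is isometric,
and it is invertible by the geometric series.

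(ii) Lem. \ref{lem-bounded}, applied to $\phi$ and $\phi^{-1}$, shows
that $\phi$ is isometric. Put $f=\phi(S)$. Then $f-f(0)=\phi(S-c)$ for
some $c\in K$ with $|c|=|f(0)|\leq s$. By (i) the ideal $(S-c)$ is the
image of $(S)$ under an automorphism, hence maximal. So the ideal
generated by $f-f(0)$ is maximal. It is contained in $(T)$, whence
$f-f(0)=Tu$ with a unit $u$. Now $d(Tu)=1$ and
$|Tu|=|S-c|=s\geq|f(0)|$, so $f$ is a coordinate of norm $s$.
\end{proof}

The norms of the coordinates in $K\{r^{-1}T\}$ are exactly the numbers
$|a|r$ with $a\in K^\times$. The lemma therefore gives, for
isomorphisms of $K$-algebras or of $K$-affinoid algebras alike,
\begin{equation}\label{equ-radii}
K\{s^{-1}S\}\simeq K\{r^{-1}T\}\quad\Longleftrightarrow\quad
s/r\in|K^\times|.
\end{equation}

\subsection{Tame ramification and characters}

We mark residue fields and residue classes by a tilde, and let $p$ be
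the characteristic exponent of $\tk$. A finite extension
$k\subseteq\ell$ with ramification index $e=(|\ell^\times|:|k^\times|)$
is {\it tamely ramified} if $\tell$ is separable over $\tk$, the index
$e$ is prime to $p$, and $[\ell:k]=e\,[\tell:\tk]$. For the role of the
last condition see \ref{subsec-defect}.

From now on $k\subseteq\ell$ is a tamely ramified finite Galois
extension with group $G$. As $k$ is complete, $G$ acts on $\ell$ by
isometries. Tameness will be used only through the classical fact that
the ramification group
$$P=\{g\in G:\ |g(x)-x|<|x|\text{ for all }x\in\ell^\times\}$$
is trivial (Lem. \ref{lem-wild}).

\begin{lemma}[{cf. \cite[Thm. 13.2]{KV}}]\label{lem-lambda}
For any family $(a_g)_{g\in G}$ of elements of $\ell$ of absolute value
$1$ there is $\lambda\in\ell^\times$ such that
$$\Big|\sum_{g\in G}a_g\,g(\lambda)\Big|=|\lambda|.$$
\end{lemma}

\begin{proof}
Let $\chi_g:\ell^\times\to\tell^\times$ be the homomorphism sending $x$
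to the residue class of $g(x)/x$. If $\chi_g=\chi_{g'}$, then
$|g'(x)-g(x)|<|x|$ for all $x\in\ell^\times$, so $g^{-1}g'\in P$ and
$g=g'$. Distinct homomorphisms from a group to the multiplicative group
of a field are linearly independent over that field
\cite[Thm. VI.4.1]{Lang}. Hence
$\sum_g\tilde{a}_g\chi_g(\lambda)\neq0$ for some $\lambda$. This says
that $\sum_g a_g\,g(\lambda)/\lambda$ has absolute value $1$.
\end{proof}

\subsection{Invariant coordinates}

\begin{prop}\label{prop-main}
Let $A$ be a $k$-algebra such that
$\ell\otimes_kA\simeq\ell\{r^{-1}T\}$ as $\ell$-algebras. Then
$A\simeq k\{s^{-1}S\}$, where $s=|\lambda|r$ for some
$\lambda\in\ell^\times$.
\end{prop}

\begin{proof}
Identify $\ell\otimes_kA$ with $\ell\{r^{-1}T\}$. Through the first
factor, $G$ acts on this ring by semilinear automorphisms, with ring of
invariants $A$. By Lem. \ref{lem-coord}(ii) each $g\in G$ acts
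isometrically and
$$g(T)=b_g+a_gT+h_g,\qquad |b_g|\leq r,\quad|a_g|=1,\quad
h_g\in(T^2),\quad|h_g|<r.$$
Choose $\lambda$ for the family $(a_g)$ by Lem. \ref{lem-lambda}, put
$s=|\lambda|r$, and consider the invariant element
$$f=\sum_g g(\lambda T)=\sum_g g(\lambda)b_g
+\Big(\sum_g g(\lambda)a_g\Big)T+\sum_g g(\lambda)h_g.$$
The three terms on the right have norm $\leq s$, $=s$ and $<s$
respectively. So $f$ is a coordinate of norm $s$. By Lem.
\ref{lem-coord}(i) the elements of $\ell\{r^{-1}T\}$ are the series
$\sum_n c_nf^n$ with uniquely determined $c_n\in\ell$ and
$|c_n|s^n\to0$. Since $g$ is continuous and fixes $f$, it maps such a
series to $\sum_n g(c_n)f^n$. The series is thus invariant if and only
if all $c_n$ lie in $k$, and $S\mapsto f$ identifies $k\{s^{-1}S\}$
with $A$.
\end{proof}

If $A$ is $k$-affinoid, the isomorphism $A\to k\{s^{-1}S\}$ is bounded
by Lem. \ref{lem-bounded}, and its inverse is bounded by the open
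mapping theorem. It makes no difference, then, whether forms are taken
among $k$-algebras or among $k$-affinoid spaces. We arrive at Schmidt's
theorem.

\begin{thm}\label{thm-main}
Let $k\subseteq\ell$ be a tamely ramified finite Galois extension and
let $r>0$. The assignment $|a|\mapsto X(r|a|)$ induces a bijection of
pointed sets
$$|\ell^\times|/|k^\times|\car H^1(\ell/k,\cA).$$
Thus $X(r)$ has exactly $e$ forms split by $\ell$. They are the discs
$X(\gamma r)$, with $\gamma$ ranging over representatives of
$|\ell^\times|/|k^\times|$.
\end{thm}

\begin{proof}
As $\ell$ is finite over $k$, we have
$\ell\otimes_kk\{s^{-1}S\}=\ell\{s^{-1}S\}$. So (\ref{equ-radii}) for
$K=\ell$ shows that $X(r|a|)$ is a form of $X(r)$ for each
$a\in\ell^\times$. By (\ref{equ-radii}) for $K=k$, the map is well
defined on $|\ell^\times|/|k^\times|$ and injective. It is surjective
by Prop. \ref{prop-main}.
\end{proof}

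Remark: The theorem holds for every tamely ramified finite extension
$k\subseteq\ell$. Indeed, the normal closure of $\ell$ is a tamely
ramified Galois extension of $k$, cf. \cite[\S13]{KV}. A form split by
$\ell$ is therefore a disc $X(s)$, and (\ref{equ-radii}) for $K=\ell$
gives $s/r\in|\ell^\times|$.

\appendix

\section{Results from valuation theory}

\subsection{The ramification group}

The following lemma belongs to Hilbert's ramification theory, cf.
\cite[II.\S9]{Neukirch}. We recall a proof.

\begin{lemma}\label{lem-wild}
The ramification group $P$ of a tamely ramified finite Galois extension
$k\subseteq\ell$ is trivial.
\end{lemma}

\begin{proof}
Otherwise $P$ has a subgroup of prime order $q$. Let $m$ be its fixed
field. By the definition of $P$, every $x\in\ell^\times$ satisfies
$$|{\rm Tr}_{\ell/m}(x)-qx|<|x|\qquad\text{and}\qquad
|{\rm N}_{\ell/m}(x)-x^q|<|x|^q.$$
The first inequality, for an $x$ of trace zero, gives $|q|<1$, so
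$q=p$. The second then gives $|\ell^\times|^p\subseteq|m^\times|$ and
$\tell^{\,p}\subseteq\tilde{m}$. As $e$ is prime to $p$ and $\tell$ is
separable over $\tilde{m}$, it follows that $|\ell^\times|=|m^\times|$
and $\tell=\tilde{m}$. The fundamental inequality for $k\subseteq m$
now reads $e\,[\tell:\tk]\leq[m:k]$. This contradicts
$e\,[\tell:\tk]=[\ell:k]>[m:k]$.
\end{proof}

\subsection{Defect}\label{subsec-defect}

The condition $[\ell:k]=e\,[\tell:\tk]$ is part of the usual notion of
tameness and is automatic when $k$ is discretely valued. In the arXiv
version of \cite{Schmidt} it is not listed in the definition (\S2.4),
but it is used in the proof (\S2.5). A well-known Artin--Schreier
extension with defect, cf. \cite{Kuhlmann}, shows that the theorem
fails without it.

\vskip8pt

Example: Let $p$ be a prime, let
$k_n=\overline{\mathbb F}_p((t^{1/p^n}))$, and let $k$ be the
completion of $\bigcup_nk_n$. Put $\ell=k(\theta)$ with
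$\theta^p-\theta=t^{-1}$. For $\theta_n=t^{-1/p}+\dots+t^{-1/p^n}\in k_n$
the element $y=\theta-\theta_n$ satisfies $y^p-y=t^{-1/p^n}$. So
$|y|=|t|^{-1/p^{n+1}}$, which is greater than $1$ and does not lie in
$|k_n^\times|$. Hence $|\theta-c|>1$ for all $c\in k_n$, and by density
for all $c\in k$. In particular $k\subseteq\ell$ is Galois of degree
$p$. We have $\tell=\tk$ and $e=1$, because $\tk$ is algebraically
closed and $|k^\times|$ is $p$-divisible.

Let $Y$ be the affinoid domain $|Z^p-Z-t^{-1}|\leq1$ in the affine line
over $k$. Over $\ell$, with $T=Z-\theta$, this inequality becomes
$|T^p-T|\leq1$, that is, $|T|\leq1$. So $Y$ is a form of $X(1)$ split
by $\ell$. It has no $k$-rational point and is therefore not a disc.

\end{document}
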